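\documentclass[fleqn,preprint,3p,a4paper]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ir}{{\mathsf{Irr}}}
\newcommand{\ua}{\mathord{\uparrow}}
\newcommand{\da}{\mathord{\downarrow}}
\newcommand{\mk}{\mathord{\mathsf{K}}}
\newcommand{\wdd}{\mathord{\mathsf{WD}}}
\newcommand{\dc}{\mathord{\mathsf{DC}}}
\newcommand{\kf}{\mathord{\mathsf{RD}}}
\newcommand{\sq}{\mathord{\mathsf{SC}}}
\newcommand{\mn}{\mathbb N}

\begin{document}

\begin{frontmatter}

\title{On Rudin sets in core compact $T_0$ spaces}
\author{Claude}
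\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu, Shen, Xi and Zhao proved that every core compact $T_0$ space is well-filtered determined (a $\wdd$ space). We find the sharp form of this theorem. We first show that the sobrification of a core compact $T_0$ space is reached by passing to the space of Rudin sets twice. The same holds under a condition on open filters that covers both core compactness and first countability, and for arbitrary products of such spaces. We then show that one passage is not enough: a core compact $T_0$ space need not be a Rudin space. This answers a question of Xu and Zhao. One counterexample has weight $\aleph_1$, the least possible. Another is the Scott space of a meet-continuous dcpo, and is first countable as well. Finally, we construct a core compact directed closure space whose Smyth power space is not a $\wdd$ space, answering a question of Xu, Wen and Xi and a question of Xu, Shen, Xi and Zhao. All results are proved in ZFC.
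\end{abstract}

\end{frontmatter}

\section{Introduction}

Sobriety and well-filteredness are two completeness properties of $T_0$ spaces. The gap between them is governed by the Rudin sets, which come from the topological Rudin Lemma of Heckmann and Keimel \cite{HK}. A $T_0$ space is well-filtered exactly when its Rudin sets have generic points, and it is called a Rudin space when it has no other irreducible closed sets. Xu, Shen, Xi and Zhao \cite{XSXZ} proved that locally compact $T_0$ spaces are Rudin spaces, and that core compact $T_0$ spaces have the weaker property of being well-filtered determined ($\wdd$ for short) \cite[Theorems 6.10 and 6.15]{XSXZ}. Hence core compact well-filtered spaces are sober, as was shown independently in \cite{LWX}. Later papers relaxed well-filteredness in this corollary \cite{open, first} and proved that first countable $T_0$ spaces are $\wdd$ spaces \cite{MWL, omega}, although they need not be Rudin spaces \cite{MJSL}.

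Two strengthenings of the theorem on core compact spaces have been proposed. Xu and Zhao \cite[Question 5.15]{XZ} asked whether every core compact $T_0$ space $X$ is a Rudin space. Xu, Wen and Xi \cite[Question 5.13]{XWX} asked whether its Smyth power space $P_S(X)$ is a $\wdd$ space, which by \cite[Theorem 7.21]{XSXZ} would imply that $X$ is one. The second question was posed for all $\wdd$ spaces in \cite[Question 8.6]{XSXZ}. To our knowledge, these questions have remained open.

In this paper we strengthen the theorem and show that neither of the proposed strengthenings holds. Let $X^r$ be the space of Rudin sets of $X$. In general, the well-filtered reflection of $X$ is obtained by a transfinite iteration of this kind of step \cite{SXXZ}. We prove that if $X$ is core compact, first countable, or any product of such spaces, then $X^r$ is a Rudin space, so that $(X^r)^r$ is already the sobrification of $X$ (Theorem \ref{twostep} and Corollary \ref{maincor}). The number two is optimal, since there is a core compact $T_0$ space of weight $\aleph_1$ that is not a Rudin space (Theorem \ref{alephone}). We also give a core compact $T_0$ space in which all irreducible closed sets are closures of chains, but whose Smyth power space is not a $\wdd$ space (Theorem \ref{smyth}).

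One might still hope that a single step suffices for Scott spaces, where core compactness is much more restrictive. For instance, countable core compact dcpos are quasicontinuous \cite{HDW}. Only recently did Chen \cite{Chen} answer a question of Jia \cite{Jia} with a meet-continuous dcpo whose Scott space is second countable and core compact, but neither locally compact nor sober. He \cite{HeLC} then found a non-sober locally compact Scott space. Both examples are Rudin spaces, because all second countable and all locally compact $T_0$ spaces are. We construct a meet-continuous dcpo whose Scott space is core compact and first countable, but is not a Rudin space (Theorem \ref{scott}).

\section{Preliminary}

This section fixes notation and collects the known results that we use. General references are \cite{redbook} for domain theory and \cite{Jech, Kechris} for set theory. Items of papers available on arXiv are numbered as in the arXiv versions.

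Let $\mn=\{1,2,\ldots\}$ and $\mathfrak c=2^{\aleph_0}$. All spaces are $T_0$ and carry their specialization order. Compact sets need not be Hausdorff. We write $\mathcal O(X)$, $\ir_c(X)$ and $\mk(X)$ for the families of open, irreducible closed, and nonempty compact saturated subsets of $X$. Further, $\mathcal S_c(X)$ and $\mathcal D_c(X)$ are the families of closures of points and of directed sets. Every $K\in\mk(X)$ is the upper set generated by its minimal points.

A space $X$ is \emph{core compact} if $\mathcal O(X)$ is a continuous lattice. Locally compact spaces are core compact, and so are closed subspaces of core compact spaces. A space is \emph{well-filtered} if every open set containing the intersection of a filtered family $\mathcal K\subseteq\mk(X)$ contains a member of $\mathcal K$. The Scott space of a dcpo $P$ is denoted by $\Sigma P$. The dcpo $P$ is \emph{meet-continuous} if $x$ lies in the Scott closure of $\da x\cap\da D$ whenever $D$ is directed and $x\leq\bigvee D$.

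The \emph{Smyth power space} $P_S(X)$ is $\mk(X)$ with the base of sets $\Box U=\{K: K\subseteq U\}$, $U\in\mathcal O(X)$. Its specialization order is reverse inclusion, and it is sober when $X$ is sober \cite{HK}.

For $\mathcal S_c(X)\subseteq\mathcal G\subseteq\ir_c(X)$, let $P_H(\mathcal G)$ be $\mathcal G$ with the open sets $\Diamond U=\{B\in\mathcal G: B\cap U\neq\emptyset\}$, $U\in\mathcal O(X)$. The map $U\mapsto\Diamond U$ is a lattice isomorphism. So the irreducible closed sets of $P_H(\mathcal G)$ are the sets $\Box A=\{B\in\mathcal G:B\subseteq A\}$ with $A\in\ir_c(X)$. The sobrification of $X$ is $P_H(\ir_c(X))$.

\begin{definition}(\cite{SXXZ, XSXZ}) Let $A$ be a nonempty closed subset of $X$.
\begin{enumerate}[\rm (1)]
\item $A$ is a \emph{Rudin set} if it is minimal among the closed sets meeting all members of some filtered family in $\mk(X)$.
\item $A$ is a \emph{$\wdd$ set} if $\overline{f(A)}$ is the closure of a point for each continuous map $f$ from $X$ to a well-filtered space.
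\end{enumerate}
These sets form the families $\kf(X)$ and $\wdd(X)$. The space $X$ is a \emph{directed closure} ($\dc$) \emph{space}, a \emph{Rudin space} or a \emph{$\wdd$ space} if $\ir_c(X)$ equals $\mathcal D_c(X)$, $\kf(X)$ or $\wdd(X)$, respectively.
\end{definition}

\begin{lemma}\label{known}\emph{(\cite{SXXZ}; \cite[4.13, 4.14, 6.2, 6.6, 6.27, 7.11, 7.16]{XSXZ})}
\begin{enumerate}[\rm (1)]
\item $\mathcal D_c(X)\subseteq\kf(X)\subseteq\wdd(X)\subseteq\ir_c(X)$.
\item $X$ is well-filtered if and only if $\kf(X)=\mathcal S_c(X)$.
\item The well-filtered reflection of a $\wdd$ space is its sobrification. In particular, well-filtered $\wdd$ spaces are sober.
\item Closed subspaces of $\wdd$ spaces are $\wdd$ spaces.
\item The Rudin sets of $\prod_iX_i$ are the sets $\prod_iA_i$ with $A_i\in\kf(X_i)$. Products of Rudin spaces are Rudin spaces.
\end{enumerate}
\end{lemma}

A \emph{witness} for a nonempty closed set $A$ is a filtered family $\mathcal K$ of nonempty compact subsets of $A$ such that every open set meeting $A$ contains a member of $\mathcal K$.

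\begin{lemma}\label{witness}
A nonempty closed set $A$ is a Rudin set if and only if it has a witness.
\end{lemma}
\begin{proof}
Let $A$ be minimal among the closed sets meeting all members of a filtered family $\mathcal K\subseteq\mk(X)$. If an open set $U$ meets $A$, then $A\setminus U$ misses some $K\in\mathcal K$, so $K\cap A\subseteq U$. Thus $\{K\cap A:K\in\mathcal K\}$ is a witness. Conversely, let $\mathcal K$ be a witness. Then $A$ meets every member of the filtered family $\{\ua K:K\in\mathcal K\}$. If $B$ is a proper closed subset of $A$, then $X\setminus B$ contains some $K\in\mathcal K$, and so $B$ misses $\ua K$.
\end{proof}

A subspace $X$ of $Y$ is \emph{strongly dense} if $X\cap U\cap\da y\neq\emptyset$ whenever $y\in U\in\mathcal O(Y)$. Hofmann and Lawson \cite{HL} obtained their core compact, non-locally compact space as such a subspace, and all our examples use this device.

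\begin{lemma}\label{dense}
If $X$ is strongly dense in $Y$, then $U\mapsto U\cap X$ is an isomorphism from $\mathcal O(Y)$ onto $\mathcal O(X)$. Hence $X$ is core compact if $Y$ is, and $\ir_c(X)=\{A\cap X:A\in\ir_c(Y)\}$.
\end{lemma}
\begin{proof}
If $U,V$ are open and $y\in U\setminus V$, then any point of $X\cap U\cap\da y$ lies in $U\setminus V$. So $U\cap X\subseteq V\cap X$ implies $U\subseteq V$.
\end{proof}

By a \emph{Cantor set} we mean a homeomorphic copy of $2^{\mn}$. Every uncountable Borel subset of a Polish space contains one \cite{Kechris}. We fix a \emph{Bernstein set} $\mathbb B\subseteq[0,1]$, that is, a set such that neither $\mathbb B$ nor $[0,1]\setminus\mathbb B$ contains a Cantor set. It meets every nondegenerate subinterval of $[0,1]$ in $\mathfrak c$ points.

Finally, $T$ denotes $(0,1]$ with the Scott topology, whose open sets are the intervals $(r,1]$, $0\leq r\leq1$. It is locally compact and sober, and each of its nonempty compact subsets has a least element.

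\section{Open filters and $2$-Rudin spaces}

In this section we introduce a class of spaces between Rudin spaces and $\wdd$ spaces, and prove that it contains all core compact spaces and all first countable spaces.

\begin{definition}
For a space $X$, let $X^r=P_H(\kf(X))$. We call $X$ a \emph{$2$-Rudin space} if $X^r$ is a Rudin space.
\end{definition}

Thus $X$ is a Rudin space if and only if $X^r$ is its sobrification, and a $2$-Rudin space if and only if $(X^r)^r$ is its sobrification.

\begin{proposition}\label{between}
Rudin $\Rightarrow$ $2$-Rudin $\Rightarrow$ $\wdd$.
\end{proposition}
\begin{proof}
If $X$ is a Rudin space, then $X^r$ is sober and hence a Rudin space. Now let $X$ be $2$-Rudin, $A\in\ir_c(X)$, and $f:X\longrightarrow Y$ a continuous map to a well-filtered space. For $B\in\kf(X)$, Lemma \ref{known}(1) provides a generic point $f^*(B)$ of $\overline{f(B)}$. For $V\in\mathcal O(Y)$ we have $(f^*)^{-1}(V)=\Diamond f^{-1}(V)$. So $f^*:X^r\longrightarrow Y$ is continuous, and $V$ meets $f^*(\Box A)$ if and only if it meets $f(A)$. Hence $\overline{f(A)}=\overline{f^*(\Box A)}$. This is the closure of a point, because $\Box A\in\kf(X^r)$.
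\end{proof}

\begin{proposition}\label{product}
Every product of $2$-Rudin spaces is a $2$-Rudin space.
\end{proposition}
\begin{proof}
By Lemma \ref{known}(5), $(A_i)_i\mapsto\prod_iA_i$ is a bijection from $\prod_iX_i^r$ onto $(\prod_iX_i)^r$. If $U_i\in\mathcal O(X_i)$ and $U_i=X_i$ for all but finitely many $i$, it carries $\prod_i\Diamond U_i$ onto $\Diamond\prod_iU_i$. These sets form bases, so the bijection is a homeomorphism. Now apply Lemma \ref{known}(5) again.
\end{proof}

Call a sequence \emph{self-convergent} if it converges to each of its own terms. Let $\sq(X)$ be the family of closures of (the ranges of) such sequences.

\begin{lemma}\label{sc}
$\mathcal S_c(X)\subseteq\sq(X)\subseteq\kf(X)$.
\end{lemma}
\begin{proof}
Constant sequences give the first inclusion. An open set that meets the closure of a self-convergent sequence contains one term, and hence all but finitely many terms. So the tails of the sequence are compact and form a witness for its closure.
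\end{proof}

An \emph{open filter} on $X$ is a filter of $\mathcal O(X)$ that is Scott open in $\mathcal O(X)$. Let $\mathfrak F(X)$ be the set of open filters on $X$ that have a countable base and do not contain $\emptyset$. A countable base can always be taken to be a decreasing sequence.

\begin{definition}
A space $X$ has the \emph{countable filter property}, $\mathbf{CFP}$ for short, if for every $A\in\ir_c(X)$, each nonempty open subset of the subspace $A$ belongs to a member of $\mathfrak F(A)$.
\end{definition}

\begin{proposition}\label{cfp}
Core compact spaces and first countable spaces have $\mathbf{CFP}$.
\end{proposition}
\begin{proof}
Both properties pass to a closed subspace $A$. Let $x\in U\in\mathcal O(A)$. If $A$ is first countable, take the filter of open neighborhoods of $x$. If $A$ is core compact, choose open neighborhoods $U_n$ of $x$ with $U_1=U$ and $U_{n+1}\ll U_n$, and take the filter they generate. It is Scott open, since a directed family whose union contains $U_n$ has a member containing $U_{n+1}$.
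\end{proof}

\begin{lemma}\label{sequence}
Let $\mathcal F\in\mathfrak F(X)$ and $V\in\mathcal O(X)\setminus\mathcal F$. Then some $C\in\sq(X)$ misses $V$ and meets every member of $\mathcal F$.
\end{lemma}
\begin{proof}
Since $\mathcal F$ is Scott open, Zorn's Lemma gives an open set $V'\supseteq V$ that is maximal with $V'\notin\mathcal F$. Then $C=X\setminus V'$ meets every member of $\mathcal F$. Let $(U_n)$ be a decreasing base of $\mathcal F$, and choose $x_n\in U_n\cap C$. If an open set $O$ meets $C$, then $V'\cup O\in\mathcal F$ by maximality. So for all large $n$ we have $U_n\subseteq V'\cup O$, and hence $x_n\in O$. Thus $(x_n)$ converges to every point of $C$. It is therefore self-convergent with closure $C$.
\end{proof}

\begin{lemma}\label{directed}
Let $A$ be an irreducible space in which every nonempty open set belongs to a member of $\mathfrak F(A)$. Then $\mathfrak F(A)$ is directed under inclusion.
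\end{lemma}
\begin{proof}
Let $\mathcal F_1,\mathcal F_2\in\mathfrak F(A)$. We choose $\mathcal F_k\in\mathfrak F(A)$ for $k\geq3$ by recursion, fixing a decreasing base $(U^j_n)_n$ of each $\mathcal F_j$. By irreducibility, $W_k=\bigcap_{j<k}U^j_k$ is nonempty, so we can choose $\mathcal F_k$ with $W_k\in\mathcal F_k$.

Put $\mathcal H=\bigcup_j\mathcal F_j$. Each $V\in\mathcal H$ contains some $U^j_n$. It then contains $W_k$ for all large $k$, and so belongs to $\mathcal F_k$ for all large $k$. Hence any two members of $\mathcal H$ lie in a common $\mathcal F_k$, and $\mathcal H$ is a filter. It is a union of Scott open sets, it does not contain $\emptyset$, and the sets $U^j_n$ form a countable base. Thus $\mathcal H$ is an upper bound of $\mathcal F_1$ and $\mathcal F_2$ in $\mathfrak F(A)$.
\end{proof}

\begin{theorem}\label{twostep}
Let $X$ have $\mathbf{CFP}$, and let $\sq(X)\subseteq\mathcal G\subseteq\ir_c(X)$. Then $P_H(\mathcal G)$ is a Rudin space. In particular, $X$ is a $2$-Rudin space.
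\end{theorem}
\begin{proof}
Let $A\in\ir_c(X)$. We find a witness for $\Box A$ in $P_H(\mathcal G)$. For $\mathcal F\in\mathfrak F(A)$, put
$$\mathcal K_{\mathcal F}=\{B\in\Box A: B\mbox{ meets every member of }\mathcal F\}.$$

{Claim 1:} For $V\in\mathcal O(X)$, $\mathcal K_{\mathcal F}\subseteq\Diamond V$ if and only if $V\cap A\in\mathcal F$.

Sufficiency is immediate. If $V\cap A\notin\mathcal F$, then Lemma \ref{sequence}, applied to $A$, gives a set $C\in\sq(A)\subseteq\sq(X)\subseteq\mathcal G$ with $C\in\mathcal K_{\mathcal F}\setminus\Diamond V$.

{Claim 2:} $\mathcal K_{\mathcal F}$ is nonempty and compact.

Claim 1 with $V=\emptyset$ shows that it is nonempty. Let $\{\Diamond V_d:d\in D\}$ be a directed open cover of $\mathcal K_{\mathcal F}$. By Claim 1, the directed union $\bigcup_d(V_d\cap A)$ belongs to $\mathcal F$. So $V_d\cap A\in\mathcal F$ for some $d$, and then $\mathcal K_{\mathcal F}\subseteq\Diamond V_d$.

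{Claim 3:} $\{\mathcal K_{\mathcal F}:\mathcal F\in\mathfrak F(A)\}$ is a witness for $\Box A$.

The set $\mathcal K_{\mathcal F}$ shrinks as $\mathcal F$ grows, so the family is filtered by Lemma \ref{directed}. If $\Diamond V$ meets $\Box A$, then $V\cap A\neq\emptyset$. By $\mathbf{CFP}$, $V\cap A$ belongs to some $\mathcal F\in\mathfrak F(A)$, and $\mathcal K_{\mathcal F}\subseteq\Diamond V$.

By Lemma \ref{witness}, $P_H(\mathcal G)$ is a Rudin space. By Lemma \ref{sc} we may take $\mathcal G=\kf(X)$.
\end{proof}

Combining Theorem \ref{twostep} with Propositions \ref{between}, \ref{product} and \ref{cfp} and Lemma \ref{known}(3), we obtain the following.

\begin{corollary}\label{maincor}
Let $X$ be a product of any family of spaces with $\mathbf{CFP}$, for example of core compact spaces and first countable spaces. Then $X$ is a $\wdd$ space, and $(X^r)^r$ is both its sobrification and its well-filtered reflection. In particular, $X$ is sober if it is well-filtered.
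\end{corollary}

\begin{remark}\label{second}
(1) Lemma \ref{sequence} adapts the minimal closed set argument in the proof of \cite[Theorem 6.15]{XSXZ}. Lemma \ref{directed} is a version for filters of the diagonal argument for points in \cite[Section 4]{first}. Open filters are also used in \cite{HeWD}, to characterize $\wdd$ sets.

(2) If $X$ is second countable and $A\in\ir_c(X)$, then the nonempty open subsets of $A$ form a member of $\mathfrak F(A)$, and Lemma \ref{sequence} gives $A\in\sq(X)$. This recovers the known fact that second countable spaces are Rudin spaces \cite{MJSL, omega}.
\end{remark}

\section{Core compact spaces that are not Rudin spaces}

We now show that ``$2$-Rudin'' cannot be replaced by ``Rudin'' in Theorem \ref{twostep}, even for core compact spaces. The following obstruction is used here and in the next section.

\begin{lemma}\label{obstruction}
An irreducible space with no dense compact subset is not a Rudin space.
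\end{lemma}
\begin{proof}
Suppose that $\mathcal K$ is a witness for the whole space $X$, and let $K\in\mathcal K$. The nonempty open set $X\setminus\overline K$ contains some $K'\in\mathcal K$. Then $K\cap K'=\emptyset$, which is impossible in a filtered family of nonempty sets.
\end{proof}

\begin{theorem}\label{alephone}
There is a core compact $T_0$ space of weight $\aleph_1$ that is not a Rudin space.
\end{theorem}
\begin{proof}
Call a subset of $\omega_1$ \emph{order-closed} if it is closed in the order topology. Let $W$ be $\omega_1$ with the topology whose proper closed sets are the bounded order-closed sets. Then $W$ is an irreducible $T_1$ space. Each $[0,\delta]$, $\delta<\omega_1$, is closed in $W$ and inherits its compact order topology. Every nonempty open set contains the complement of some $[0,\delta]$, so all order-closed sets are compact in $W$. The complements of the bounded clopen sets of the order topology therefore form a base of $W$ consisting of $\aleph_1$ compact open sets. Thus $W\times T$ is locally compact and irreducible, and has weight at most $\aleph_1$.

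Choose $\Delta\subseteq\omega_1$ such that both $\Delta$ and $\omega_1\setminus\Delta$ are stationary, and put
$$X=\{(\alpha,t)\in W\times T: t\in\mathbb Q\Leftrightarrow\alpha\in\Delta\}.$$
Every vertical section of $X$ is dense in $(0,1]$ for the Euclidean topology, so $X$ is strongly dense in $W\times T$. By Lemma \ref{dense}, $X$ is core compact and irreducible.

Let $K\subseteq X$ be compact. For $r>0$, put
$$C_r=\{\alpha:(\alpha,t)\in K\mbox{ for some }t\leq r\}.$$
This is the projection of a closed subset of $K$, so it is compact in $W$. Hence each $C_r\cap[0,\delta]$ is compact in the Hausdorff space $[0,\delta]$, and $C_r$ is order-closed. For $\alpha\in C_1$, the section $\{t:(\alpha,t)\in K\}$ is compact in $T$ and has a least element $g(\alpha)$. We have $C_r=\{\alpha\in C_1:g(\alpha)\leq r\}$.

Suppose that $C_1$ is unbounded, and let $c=\inf\{r>0:C_r\mbox{ is unbounded}\}$. Then $\bigcap_nC_{c+1/n}$ is closed and unbounded, while the union of the sets $C_r$ with $r$ rational and $0<r<c$ is bounded. So $g$ has the constant value $c$ on a closed unbounded set. This set meets both $\Delta$ and its complement. Since $(\alpha,g(\alpha))\in X$, the number $c$ is both rational and irrational, a contradiction.

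Thus $K\subseteq[0,\delta]\times T$ for some $\delta<\omega_1$, and $K$ is not dense in $X$. By Lemma \ref{obstruction}, $X$ is not a Rudin space. By Remark \ref{second}(2), its weight is exactly $\aleph_1$.
\end{proof}

\section{Core compact Scott spaces}

This section is devoted to the following theorem.

\begin{theorem}\label{scott}
There is a meet-continuous dcpo $P$ such that $\Sigma P$ is core compact and first countable, but is not a Rudin space.
\end{theorem}

We obtain $P$ as a strongly dense subspace of a locally compact space $Y$, in which every point is the limit of many increasing sequences. The space $Y$ is modelled on Lawson's compact semilattice without small subsemilattices (\cite{Lawson}, \cite[Section VI-4]{redbook}). By transfinite recursion we put into $P$ enough of these sequences to determine the topology, and we arrange that $P$ has essentially no other directed sets. To avoid the continuum hypothesis, we tune the parameters of $Y$ to a covering number of the kind studied by Goldstern and Shelah \cite{GS}.

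For $g:\mn\longrightarrow\{2,3,\ldots\}$, let $N_i^g=\{1,2,\ldots,2^{g(i)^i}\}$. A \emph{$g$-slalom} is a sequence of sets $S_i\subseteq N^g_i$ with $|S_i|\leq g(i)$. It \emph{captures} $u\in\prod_iN_i^g$ if $u_i\in S_i$ for all but finitely many $i$. Let $c(g)$ be the least size of a family of $g$-slaloms capturing every $u$. Clearly $c(g)\leq\mathfrak c$. Also $c(g)$ is infinite, since for fixed $k$ we have $kg(i)<|N^g_i|$ for all large $i$. Put
$$\kappa=\min_g c(g).$$

\begin{lemma}\label{slalom}
The cardinal $\kappa$ has uncountable cofinality. Moreover, there are integers $b_i,\gamma_i\geq2$ with $i\gamma_i\leq b_i^{1/i}$, finite sets $N_i$ $(i\in\mn)$, and a family $\mathcal S$ of size at most $\kappa$, with the following properties.
\begin{enumerate}[\rm (S1)]
\item Given fewer than $\kappa$ sequences $(A_i)_i$ with $A_i\subseteq N_i$ and $|A_i|\leq b_i$, there is $u\in\prod_iN_i$ such that each of these sequences satisfies $u_i\notin A_i$ for infinitely many $i$.
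\item Each $S\in\mathcal S$ is a sequence $(S_i)_i$, where $S_i$ is a set of at most $\gamma_i$ many $i$-tuples of subsets of $N_i$.
\item Given sets $C^k_i\subseteq N_i$ with $|C^k_i|\leq b_i$ $(1\leq k\leq i)$, there is $S\in\mathcal S$ with $(C^1_i,\ldots,C^i_i)\in S_i$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $g$ with $c(g)=\kappa$ and a family $\mathcal T$ of $\kappa$ many $g$-slaloms capturing every $u$.

Suppose that $\mathcal T=\bigcup_{n\in\mn}\mathcal T_n$ with $|\mathcal T_n|<\kappa$. Split $\mn$ into infinite sets $I_n$. For a fixed $n$, write $I_n=\{i_1<i_2<\cdots\}$ and put $g'(k)=g(i_k)$, so that $N^{g'}_k\subseteq N^g_{i_k}$. Each $S\in\mathcal T_n$ induces the $g'$-slalom $(S_{i_k}\cap N_k^{g'})_k$. As $c(g')\geq\kappa$, we can choose $u_i\in N_i^g$ for $i\in I_n$ so that each $S\in\mathcal T_n$ has $u_i\notin S_i$ for infinitely many $i\in I_n$. Doing this for every $n$ gives a sequence $u$ that no member of $\mathcal T$ captures, a contradiction. So $\kappa$ has uncountable cofinality.

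Now put
$$j_i=i^2(i+2),\qquad\gamma_i=g(j_i),\qquad b_i=\gamma_i^{\,i^2},\qquad N_i=N_i^b,$$
where $b$ is the function $i\mapsto b_i$. Then $b_i^{1/i}=\gamma_i^{\,i}\geq2^{i-1}\gamma_i\geq i\gamma_i$. Property (S1) says that $c(b)\geq\kappa$, which holds by the choice of $\kappa$.

The set $N_i$ has at most $|N_i|^{b_i}$ subsets of size at most $b_i$. Since $i\leq b_i$, the number of $i$-tuples of such subsets is at most
$$|N_i|^{ib_i}=2^{ib_i^{i+1}}\leq2^{b_i^{i+2}}=2^{g(j_i)^{j_i}}=|N^g_{j_i}|.$$
So these tuples can be coded by distinct elements of $N^g_{j_i}$. Restrict the members of $\mathcal T$ to the coordinates $j_i$, and decode those elements that are codes. This gives at most $\kappa$ sequences as in (S2), which satisfy (S3) for all but finitely many $i$. Let $\mathcal S$ consist of all their finite modifications of the form (S2).
\end{proof}

Fix these data. Let $L$ be the set of pairs $(t,A)$, where $t\in[0,1)$ and $A=(A_i)_i$ satisfies $A_i\subseteq N_i$ and $|A_i|\leq b_i^{\,t}$ for all $i$. Give $L$ the topology with the countable base of sets
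$$\{(s,C)\in L: s<r,\ C_i\subseteq F_i\mbox{ for }i\leq k\}\qquad(r\in\mathbb Q,\ k\in\mn,\ F_i\subseteq N_i).$$
We write $L^{\#}$ for $L$ with the finer topology that it has as a closed subspace of $[0,1)\times\prod_i2^{N_i}$, where $[0,1)$ is Euclidean and the other factors are discrete. The space $L^{\#}$ is Polish and $\sigma$-compact.

Let $Y=L\times\kappa$, where the open subsets of $\kappa$ are its upper sets. A point $y=(t,A,\alpha)$ has the decreasing base of open neighborhoods
$$V_k(y)=\{(s,C,\beta)\in Y: s<t+1/k,\ C_i\subseteq A_i\mbox{ for }i\leq k,\ \beta\geq\alpha\}\qquad(k\in\mn).$$
So $Y$ is a first countable $T_0$ space, with specialization order
$$(t,A,\alpha)\leq(s,C,\beta)\quad\Leftrightarrow\quad s\leq t,\ \ C_i\subseteq A_i\mbox{ for all }i,\ \ \alpha\leq\beta.$$
This order is directed, so $Y$ is irreducible. The space $Y$ is also locally compact. Indeed, given $y$ and $k$, take $m>k$ with $t+1/m<1$. The set $\{(s,C)\in L:s\leq t+1/m,\ C_i\subseteq A_i\mbox{ for }i\leq k\}$ is compact in $L^{\#}$, hence in $L$. Its product with $[\alpha,\kappa)$ is a compact set lying between $V_m(y)$ and $V_k(y)$.

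\begin{definition}\label{chain}
Let $y=(t,A,\alpha)\in Y$, $S\in\mathcal S$ and $u\in\prod_iN_i$. An integer $n\geq2$ is \emph{admissible} for $y$ if $t+2/(n-1)\leq1$. For each admissible $n$, choose a number $t_n$ with
$$t+2/n<t_n<t+2/(n-1).$$
Put $B^n_i=A_i$ for $i\leq n$. For $i>n$, put
$$B^n_i=A_i\cup\{u_i\}\cup\bigcup\big\{C^k:(C^1,\ldots,C^i)\in S_i,\ n\leq k<i,\ |C^k|\leq b_i^{\,t+1/k}\big\}.$$
The triples $a_n=(t_n,B^n,\alpha)$ form a \emph{$(y,S,u)$-sequence}.
\end{definition}

\begin{lemma}\label{chainlemma}
Let $y\in Y$.
\begin{enumerate}[\rm (1)]
\item Every $(y,S,u)$-sequence lies in $Y$, satisfies $a_n<a_{n+1}<y$, and converges to $y$.
\item Let $z_k\in V_k(y)$ for all $k\in\mn$. Then there is $S\in\mathcal S$ such that, for every $u$, every $(y,S,u)$-sequence satisfies $a_n\leq z_n$ for all admissible $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $i>n$, the set $B^n_i$ is a union of at most $2+(i-n)\gamma_i\leq i\gamma_i\leq b_i^{1/i}$ sets, each of size at most $b_i^{\,t+1/n}$. Hence $|B^n_i|\leq b_i^{\,t+2/n}\leq b_i^{\,t_n}$. For $i\leq n$ this bound is clear, and $t_n<1$. So $a_n\in Y$. The order relations follow from $t<t_{n+1}<t_n$ and $A_i\subseteq B^{n+1}_i\subseteq B^n_i$. The sequence converges to $y$ because $t_n\to t$ and $B^n_i=A_i$ for $i\leq n$.

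(2) Write $z_k=(s_k,C^k,\alpha_k)$. By (S3), choose $S$ with $(C^1_i,\ldots,C^i_i)\in S_i$ for all $i$. Let $n$ be admissible. Then $s_n<t+1/n<t_n$ and $\alpha\leq\alpha_n$. For $i\leq n$ we have $C^n_i\subseteq A_i=B^n_i$. For $i>n$ we have $|C^n_i|\leq b_i^{\,s_n}\leq b_i^{\,t+1/n}$, so $C^n_i$ is one of the sets whose union is $B^n_i$. Thus $a_n\leq z_n$.
\end{proof}

Call $(t,A,\alpha)\in Y$ \emph{basic} if $t$ is rational and $A_i=\emptyset$ for all but finitely many $i$.

\begin{lemma}\label{construction}
There are a set $P\subseteq Y$ and a map $\rho:P\longrightarrow\kappa$ with the following properties.
\begin{enumerate}[\rm (P1)]
\item If $p,q\in P$ and $p\leq q$, then $\rho(q)\leq\rho(p)$.
\item If $p=(t,A,\alpha)\in P$, then $\alpha\leq\rho(p)$.
\item The first coordinates of the points of $P$ are distinct elements of $\mathbb B$.
\item Each $\rho^{-1}(\xi)$ is empty, a singleton, or an increasing sequence converging to an upper bound that lies in $P$.
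\item If $y\in P$ and $z_k\in V_k(y)$ for all $k$, then some increasing sequence $(a_n)_{n\geq n_0}$ in $P$ converges to $y$ and satisfies $a_n\leq y$ and $a_n\leq z_n$.
\item $P$ is strongly dense in $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{task of the first kind} is a triple $(y,S,n)$ with $y$ basic, $S\in\mathcal S$ and $n$ admissible for $y$. A \emph{task of the second kind} is a triple $(\eta,m,S)\in\kappa\times\mn\times\mathcal S$. There are $\kappa$ tasks. List them as $(\tau_\xi)_{\xi<\kappa}$ so that each occurs $\kappa$ times, and hence at arbitrarily late stages.

We define countable sets $R_\xi\subseteq Y$ by recursion on $\xi<\kappa$. The set $P_\xi=\bigcup_{\eta<\xi}R_\eta$ has fewer than $\kappa$ points. By (S1), choose $u$ such that every $(s,C,\beta)\in P_\xi$ has $u_i\notin C_i$ for infinitely many $i$. In Definition \ref{chain}, choose all $t_n$ in $\mathbb B$ and different from the first coordinates of the points of $P_\xi$. This is possible since $\kappa\leq\mathfrak c$. There are three cases.
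\begin{enumerate}[\rm (a)]
\item If $\tau_\xi=(y,S,n)$ is of the first kind and the third coordinate of $y$ is at most $\xi$, let $R_\xi$ consist of the single term $a_n$ of a $(y,S,u)$-sequence.
\item If $\tau_\xi=(\eta,m,S)$ is of the second kind, $\eta<\xi$, and $R_\eta$ has an $m$th element $y$ in increasing order, let $R_\xi$ be a whole $(y,S,u)$-sequence.
\item Otherwise let $R_\xi=\emptyset$.
\end{enumerate}
The sets $R_\xi$ are pairwise disjoint. Put $P=\bigcup_\xi R_\xi$, and let $\rho(p)=\xi$ for $p\in R_\xi$.

If $a_n\in R_\xi$ were above some $(s,C,\beta)\in P_\xi$, then $u_i\in B^n_i\subseteq C_i$ for all $i>n$, contrary to the choice of $u$. This proves (P1). Property (P2) follows by induction on $\xi$. Property (P3) holds by construction, and (P4) follows from Lemma \ref{chainlemma}(1).

For (P5), let $y$ be the $m$th element of $R_\eta$, and take $S$ from Lemma \ref{chainlemma}(2). The task $(\eta,m,S)$ occurs at some stage $\xi>\eta$, and $R_\xi$ is the required sequence.

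For (P6), let $z=(s,C,\alpha)\in Y$ and $m\in\mn$. Choose $n>m$ with $3/(n-1)\leq\min\{1/m,1-s\}$, and a rational $t$ with $s\leq t<s+1/n$. Let $y=(t,A,\alpha)$, where $A_i=C_i$ for $i\leq n$ and $A_i=\emptyset$ otherwise. Then $y$ is basic, $n$ is admissible for $y$, and $z\in V_n(y)$. Apply Lemma \ref{chainlemma}(2) with $z_n=z$ and $z_k=y$ for $k\neq n$, obtaining $S$. The task $(y,S,n)$ occurs at some stage $\xi\geq\alpha$, and it puts into $P$ a point $a_n\leq z$. Since $t_n<s+3/(n-1)\leq s+1/m$ and $B^n_i=C_i$ for $i\leq n$, we have $a_n\in V_m(z)$.
\end{proof}

From now on, $P$ carries the order and the topology induced from $Y$.

\begin{proposition}\label{isdcpo}
$P$ is a meet-continuous dcpo, and its topology is the Scott topology.
\end{proposition}
\begin{proof}
An upper bound $y$ of a set $D$ with $y\in\overline D$ is the supremum of $D$, because principal ideals are closed.

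Let $D\subseteq P$ be directed, and choose $d\in D$ with $\rho(d)$ least. The set $D'=D\cap\ua d$ is cofinal in $D$, and by (P1) it is contained in $\rho^{-1}(\rho(d))$. If $D'$ is finite, then $D$ has a greatest element. Otherwise, by (P4), $D'$ is an increasing sequence converging to an upper bound in $P$. In both cases $D$ has a supremum in $P$, which lies in $\overline D$. Hence $P$ is a dcpo and its open sets are Scott open.

Next let $F\subseteq P$, and let $y\in P$ lie in the closure of $F$. Choose $z_k\in F\cap V_k(y)$. By (P5), $y$ is the supremum of an increasing sequence in $P\cap\da y\cap\da F$. If $F$ is Scott closed, it follows that $y\in F$. So every Scott closed set is closed. If $F$ is directed and $y\leq\bigvee F$, then $y$ lies in the closure of $F$, and the same sequence proves meet-continuity.
\end{proof}

\begin{proposition}\label{bounded}
Every compact subset $K$ of $P$ is contained in $L\times[0,\delta]$ for some $\delta<\kappa$.
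\end{proposition}
\begin{proof}
Let $\pi:Y\longrightarrow L$ be the projection. For $\alpha<\kappa$, the set $K_\alpha=K\cap(L\times[0,\alpha])$ is closed in $K$. So the sets $Q_\alpha=\ua\pi(K_\alpha)$ are compact and saturated in $L$, and they increase with $\alpha$.

{Claim 1:} There is $\alpha_0<\kappa$ with $Q_\alpha=Q_{\alpha_0}$ for all $\alpha\geq\alpha_0$.

Take a countable base of $L$ that contains $\emptyset$ and is closed under finite unions. Each $Q_\alpha$ is the intersection of the basic sets containing it. The family of these basic sets decreases with $\alpha$. Since $\kappa$ has uncountable cofinality, it is eventually constant.

Put $Q=Q_{\alpha_0}$, and let $M$ be the set of its minimal points. Then $Q=\ua M$ and $M\subseteq\pi(K_{\alpha_0})$.

{Claim 2:} $M$ is countable.

Let $z=(s,C)\in L\setminus Q$ and $q=(t,A)\in Q$. As $q\not\leq z$, either $t<s$ or $C_i\not\subseteq A_i$ for some $i$. In either case some neighborhood of $q$ in $L$ is disjoint from some neighborhood of $z$ in $L^{\#}$. Since $Q$ is compact in $L$, it follows that $Q$ is closed in $L^{\#}$.

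The order is closed in $L^{\#}\times L^{\#}$. So $\{(q,q')\in Q\times Q:q<q'\}$ is a difference of two closed subsets of a $\sigma$-compact metrizable space, and is therefore $\sigma$-compact. Its second projection is $Q\setminus M$. Thus $M$ is a Borel subset of $L^{\#}$. If $M$ were uncountable, it would contain a Cantor set. By (P3), the first coordinate would map this set continuously and injectively into $\mathbb B$. This is impossible, since $\mathbb B$ contains no Cantor set.

For each $l\in M$, choose $c_l\in K_{\alpha_0}$ with $\pi(c_l)=l$. By Claim 2, some $\delta<\kappa$ is an upper bound of $\alpha_0$ and all the $\rho(c_l)$. Let $p\in K$ have third coordinate $\alpha>\alpha_0$. Then $\pi(p)\in Q_\alpha=\ua M$, so $p\geq c_l$ for some $l\in M$. By (P2) and (P1), $\alpha\leq\rho(p)\leq\rho(c_l)\leq\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scott}]
By Proposition \ref{isdcpo}, $P$ is a meet-continuous dcpo and $\Sigma P$ is a subspace of $Y$. So $\Sigma P$ is first countable. By (P6) and Lemma \ref{dense}, it is core compact and irreducible. Each $L\times[0,\delta]$ is a proper closed subset of $Y$, so it does not contain the dense set $P$. By Proposition \ref{bounded}, no compact subset of $\Sigma P$ is dense. Lemma \ref{obstruction} completes the proof.
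\end{proof}

\section{Smyth power spaces of core compact spaces}

In this section we refute the second proposed strengthening. The idea is to attach a copy of the cocountable topology to the example of Hofmann and Lawson \cite{HL}, in such a way that every compact set lies in this copy over all but countably many points of $[0,1]$.

Fix an uncountable set $\Lambda$, and let $I$ be the set of its countable subsets, ordered by inclusion. Let $E$ be the algebraic lattice of ideals of $I$, with the Scott topology. It is locally compact and sober, and its greatest element is $\top=I$. The sets
$$O_F=\{e\in E:F\in e\}\qquad(F\in I)$$
form a base, and $O_F\cap O_G=O_{F\cup G}$.

For $s\in\Lambda$, let $\hat s=\{F\in I:s\notin F\}\in E$. Then $\hat s\in O_F$ if and only if $s\notin F$. An ideal properly containing $\hat s$ contains $\{s\}$ and hence equals $I$, so $\ua\hat s=\{\hat s,\top\}$. Put $\Lambda^+=\{\hat s:s\in\Lambda\}\cup\{\top\}$. Compact subsets of $\Lambda^+$ are finite. Indeed, if $s_1,s_2,\ldots$ are distinct, then the sets $O_{\{s_m:m\geq n\}}$ form an increasing open cover of $\Lambda^+$, and none of them contains all the $\hat s_m$.

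Let $Z=[0,1]$ with the Euclidean topology. For $Q\in\mk(Z\times E)$, $z\in Z$ and $F\in I$, put
$$Q_z=\{e:(z,e)\in Q\},\qquad G_F(Q)=\{z\in Z:Q_z\subseteq O_F\}.$$
Each $Q_z$ is compact. The set $G_F(Q)$ is open, since its complement is the projection of the compact set $Q\setminus(Z\times O_F)$. It decreases as $F$ grows. Let $\mathcal W$ be the subspace of $P_S(Z\times E)$ consisting of all $Q$ such that
\begin{enumerate}[\rm (W1)]
\item $Q_z\subseteq\Lambda^+$ for all but countably many $z$;
\item $G_F(Q)=\emptyset$ for some $F\in I$.
\end{enumerate}

\begin{lemma}\label{wf}
$\mathcal W$ is well-filtered.
\end{lemma}
\begin{proof}
Let $\mathcal R\in\kf(\mathcal W)$ have the witness $\mathfrak K$. Since $P_S(Z\times E)$ is sober, the closure of $\mathcal R$ in this space has a generic point $Q^*$. By Lemma \ref{known}(2), it suffices to show that $Q^*\in\mathcal W$. As $Q^*\subseteq Q$ for each $Q\in\mathcal R$, it satisfies (W1). Assume that it fails (W2).

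{Claim 1:} Some nondegenerate closed interval $J\subseteq Z$ is contained in $G_F(Q^*)$ for all $F\in I$.

Otherwise, for each such interval $J$ with rational endpoints, choose $F_J$ with $J\not\subseteq G_{F_J}(Q^*)$. Let $F\in I$ be the union of these countably many sets. Then the nonempty open set $G_F(Q^*)$ contains none of the intervals, which is impossible.

Fix $\mathcal K\in\mathfrak K$, and put $U_F=((Z\setminus J)\times E)\cup(Z\times O_F)$.

{Claim 2:} $\mathcal K\cap\Box U_F\neq\emptyset$ for all $F\in I$.

By Claim 1, $Q^*\in\Box U_F$. So $\Box U_F$ meets $\mathcal R$ and contains a member of $\mathfrak K$. That member meets $\mathcal K$, because $\mathfrak K$ is filtered.

Starting with $F_1=\emptyset$, use Claim 2 and (W2) to choose $Q_n\in\mathcal K\cap\Box U_{F_n}$ and $F_{n+1}\supseteq F_n$ with $G_{F_{n+1}}(Q_n)=\emptyset$. Since $\mathcal K$ is compact, the sequence $(Q_n)$ has a cluster point $Q\in\mathcal K$. By (W1), there is $z\in J$ such that $Q_z$ and all the $(Q_n)_z$ are contained in $\Lambda^+$. Now $(Q_n)_z$ is contained in $O_{F_n}$ but not in $O_{F_{n+1}}$. So it contains a point $\hat s_n$ with $s_n\in F_{n+1}\setminus F_n$, and the $s_n$ are distinct.

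The compact set $Q_z$ is finite. Hence $H=\{s_n:\hat s_n\notin Q_z\}$ contains all but finitely many $s_n$, and $Q_z\subseteq O_H$. The open set $((Z\setminus\{z\})\times E)\cup(Z\times O_H)$ therefore contains $Q$, but contains $Q_n$ for only finitely many $n$. This contradicts the choice of $Q$.
\end{proof}

\begin{theorem}\label{smyth}
There is a core compact $\dc$ space $X$ such that $P_S(X)$ is not a $\wdd$ space.
\end{theorem}
\begin{proof}
Let $X$ be the following subspace of the locally compact sober space $Z\times T\times E$:
$$X=\{(z,t,e):t<1\mbox{ and }(t\in\mathbb Q\Leftrightarrow z\in\mathbb B)\}\cup\{(z,1,\hat s):z\in Z,\ s\in\Lambda\}.$$
For every $(z,t,e)\in Z\times T\times E$, the chain $\{(z,t',e)\in X:t'<t\}$ has closure $\da(z,t,e)$. So $X$ is strongly dense. By Lemma \ref{dense}, $X$ is core compact, and each of its irreducible closed sets is the closure of one of these chains. Thus $X$ is a $\dc$ space.

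For $K\in\mk(X)$, let $Z_K$ be the set of all $z$ such that $K$ has a point $(z,t,e)$ with $t<1$.

{Claim 1:} $Z_K$ is countable.

For $z$ in the projection of $K$ to $Z$, let $g(z)$ be the least $t$ such that $K$ has a point $(z,t,e)$. It exists because the fiber of $K$ over $z$ is compact. Each set $\{z:g(z)\leq r\}$ is the projection of a closed subset of $K$, so it is compact. Hence $g$ is a Borel function. The set $Z_K=\{z:g(z)<1\}$ splits into two Borel sets, according to whether $g(z)$ is rational or not. The first lies in $\mathbb B$ and the second in $Z\setminus\mathbb B$. Neither contains a Cantor set, so both are countable.

Let $\mathcal A$ be the set of all $K\in\mk(X)$ that project onto $Z$. It contains $K^s=Z\times\{1\}\times\{\hat s\}$ for each $s\in\Lambda$.

{Claim 2:} $\mathcal A\in\ir_c(P_S(X))$.

The set $\mathcal A$ is closed, because its members are exactly those that meet each of the closed fibers of $X$ over $Z$. Suppose that an open subset $U$ of $Z\times T\times E$ contains a member of $\mathcal A$. Being an upper set, $U$ contains $Z\times\{1\}\times\{\top\}$. As $Z$ is compact, $U$ contains $Z\times\{1\}\times O_F$ for some $F\in I$, and so $K^s\subseteq U$ for all $s\notin F$. Since $\Lambda$ is uncountable, any two open subsets of $P_S(X)$ that meet $\mathcal A$ contain a common $K^s$.

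Let $q:X\longrightarrow Z\times E$ be the projection, and put $\varphi(K)=\ua q(K)$.

{Claim 3:} $\varphi$ maps $\mathcal A$ continuously into $\mathcal W$.

Continuity follows from $\varphi^{-1}(\Box U)=\Box q^{-1}(U)$. Let $K\in\mathcal A$. For $z\notin Z_K$, all points of $K$ over $z$ have the form $(z,1,\hat s)$, so $\varphi(K)_z\subseteq\Lambda^+$. By Claim 1, (W1) holds. Take a countable set $D\subseteq Z\setminus Z_K$ that is dense in $Z$. For $z\in D$, choose $s_z$ with $(z,1,\hat s_z)\in K$, and put $F=\{s_z:z\in D\}$. The open set $G_F(\varphi(K))$ misses $D$, so it is empty. Thus (W2) holds.

Now suppose that $P_S(X)$ is a $\wdd$ space. By Claim 2 and Lemma \ref{known}(4), $\mathcal A$ is an irreducible $\wdd$ space. By Claim 3 and Lemma \ref{wf}, the closure of $\varphi(\mathcal A)$ in $\mathcal W$ has a generic point $Q$. Then $Q\subseteq\varphi(K^s)=Z\times\{\hat s,\top\}$ for every $s\in\Lambda$, and so $Q\subseteq Z\times\{\top\}$. Hence $G_F(Q)=Z$ for all $F\in I$, contradicting (W2).
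\end{proof}

By Lemma \ref{known}(1), Proposition \ref{between} and Theorem \ref{smyth}, we get the following.

\begin{corollary}
The Smyth power construction preserves none of the classes of $\dc$ spaces, Rudin spaces, $2$-Rudin spaces and $\wdd$ spaces.
\end{corollary}

\section{Conclusion}

The theorem that core compact $T_0$ spaces are well-filtered determined now has a sharp form. Two passages to the space of Rudin sets always give the sobrification, and the first passage needs only self-convergent sequences. One passage can fail at weight $\aleph_1$, but never at countable weight. It can also fail for a meet-continuous dcpo whose Scott space is both core compact and first countable. In addition, the theorem does not extend to the Smyth power spaces of core compact spaces.

The Scott space of Theorem \ref{scott} has weight at most $\kappa\leq\mathfrak c$, which is $\aleph_1$ under the continuum hypothesis. The spaces of Theorems \ref{alephone}, \ref{scott} and \ref{smyth} are not $T_1$, and we have not realized Theorem \ref{smyth} by a Scott space. This leaves the following questions.

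\begin{question}
Is it provable in ZFC that some core compact Scott space of a dcpo has weight $\aleph_1$ and is not a Rudin space?
\end{question}

\begin{question}
Is every core compact $T_1$ space a Rudin space?
\end{question}

\begin{question}
If $P$ is a dcpo and $\Sigma P$ is core compact, must $P_S(\Sigma P)$ be a $\wdd$ space?
\end{question}

\begin{thebibliography}{99}

\bibitem{Chen} Chen, preprint, Theorem 6.4. Quoted here from the account in \cite{HeLC}.
\bibitem{redbook} G. Gierz, K. Hofmann, K. Keimel, J. Lawson, M. Mislove, D. Scott, Continuous Lattices and Domains, Cambridge University Press, 2003.
\bibitem{GS} M. Goldstern, S. Shelah, Many simple cardinal invariants, Arch. Math. Logic 32 (1993) 203--221.
\bibitem{HeWD} Z. He, A study for well-filtered spaces, arXiv:2611.01518 (2026).
\bibitem{HeLC} Z. He, A locally compact dcpo is not Scott sober, arXiv:2612.04077 (2026).
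\bibitem{HDW} Z. He, Z. Dong, K. Wang, Sobriety of Scott topologies under countability conditions, arXiv:2609.24001 (2026).
\bibitem{HK} R. Heckmann, K. Keimel, Quasicontinuous domains and the Smyth powerdomain, Electron. Notes Theor. Comput. Sci. 298 (2013) 215--232.
\bibitem{HL} K. Hofmann, J. Lawson, The spectral theory of distributive continuous lattices, Trans. Amer. Math. Soc. 246 (1978) 285--310.
\bibitem{Jech} T. Jech, Set Theory, third millennium edition, Springer, 2003.
\bibitem{Jia} X. Jia, Meet-Continuity and Locally Compact Sober Dcpos, PhD thesis, University of Birmingham, 2018.
\bibitem{Kechris} A. Kechris, Classical Descriptive Set Theory, Springer, 1995.
\bibitem{Lawson} J. Lawson, Lattices with no interval homomorphisms, Pacific J. Math. 32 (1970) 459--465.
\bibitem{LWX} J. Lawson, G. Wu, X. Xi, Well-filtered spaces, compactness, and the lower topology, Houston J. Math. 46 (2020) 283--294.
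\bibitem{MJSL} H. Miao, X. Jia, A. Shen, Q. Li, $\omega$-well-filtered spaces, revisited, arXiv:2409.01551 (2024).
\bibitem{MWL} H. Miao, L. Wang, Q. Li, D-completion, well-filterification and sobrification, arXiv:2101.04894 (2021).
\bibitem{SXXZ} C. Shen, X. Xi, X. Xu, D. Zhao, On well-filtered reflections of $T_0$ spaces, Topol. Appl. 267 (2019) 106869.
\bibitem{open} C. Shen, X. Xi, X. Xu, D. Zhao, On open well-filtered spaces, Log. Methods Comput. Sci. 16 (4) (2020) 18:1--18:10.
\bibitem{XSXZ} X. Xu, C. Shen, X. Xi, D. Zhao, On $T_0$ spaces determined by well-filtered spaces, Topol. Appl. 282 (2020) 107323; arXiv:1909.09303.
\bibitem{first} X. Xu, C. Shen, X. Xi, D. Zhao, First countability, $\omega$-well-filtered spaces and reflections, arXiv:1911.13201 (2019).
\bibitem{omega} X. Xu, C. Shen, X. Xi, D. Zhao, $\omega$-Rudin spaces, well-filtered determined spaces and first-countable spaces, arXiv:2008.11023 (2020).
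\bibitem{XWX} X. Xu, X. Wen, X. Xi, On Scott power spaces, arXiv:2207.08720 (2022).
\bibitem{XZ} X. Xu, D. Zhao, Some open problems on well-filtered spaces and sober spaces, Topol. Appl. 301 (2021) 107540; arXiv:2005.00539.

\end{thebibliography}
\end{document}
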